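\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title[Correlations of linearly repetitive structures]{Finitely many
correlation functions determine\\[2mm] a linearly repetitive structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diffraction records the two-point correlation of a structure, which in general is not enough to identify it. We show that finitely many correlation functions always suffice for a linearly repetitive Delone set, in any dimension and for any spectral type, and that they single it out among all stationary point processes. This covers all primitive self-similar inflation tilings of finite local complexity. The reason is that every patch, however large, is recognised by a polynomial of bounded degree in the occupation numbers. On a lattice, it also follows that the structure is the unique ground state of a finite-body interaction with arbitrarily fast decay.

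For minimal subshifts on the line, a linear bound on the word complexity is sufficient, and no weaker bound is. For the generalised Thue--Morse sequences, we find the exact order needed, which is two in the balanced case and four otherwise. In particular, the classic Thue--Morse system has no homometric partner among the $\pm 1$-valued processes, and is the ground state of a pair interaction.
\end{abstract}

\maketitle

\section{Introduction}

The periodic sets $\{0,1,3,4\}+8\ZZ$ and $\{0,1,2,5\}+8\ZZ$ are not congruent, yet every distance occurs equally often in both. They thus have the same diffraction, and form a \emph{homometric} pair of the kind studied by Patterson \cite{Pat}. Three-point correlations tell them apart, since only the second set contains three consecutive integers. More generally, Gr\"unbaum and Moore \cite{GM} showed that a periodic integer-valued sequence is determined up to translation by its correlations of order at most six.

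For aperiodic order, the inverse problem is much less well understood. Model sets with a Euclidean internal space are determined, within their class, by the two- and three-point correlations \cite{DM}. For point processes with pure point spectrum, finitely many correlations suffice under a hypothesis on the extinctions \cite{LM}. Both results rest on the presence of enough Bragg peaks. With continuous spectrum, the ambiguity can be drastic: the Rudin--Shapiro sequence is homometric with coin tossing \cite{BG}. Baake, G\"ahler and Grimm \cite{BGG} determined the singular continuous diffraction of a family of generalised Thue--Morse sequences, and pointed out that it misses part of the dynamical spectrum. The missing part can be recovered from the diffraction of factors \cite{BLE}, and the higher correlations of the Thue--Morse sequence have been computed \cite{BC}. This leaves the basic question of whether finitely many correlation functions determine an inflation structure.

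Statistical mechanics leads to the same question. Every uniquely ergodic subshift is the ground state of some interaction \cite{Radin}, but the number of sites coupled by a single term is then unbounded. Bounded numbers are known in special cases, such as a four-body interaction for the Thue--Morse system \cite{GMRE} and pair interactions with one further local term for Sturmian systems \cite{EKM}. A unique ground state of a $K$-body interaction is necessarily determined by its correlations up to order $K$.

Below, we answer the question for all linearly repetitive Delone sets, the class proposed in \cite{LP} as a model of perfectly ordered quasicrystals. \emph{For each such set, there is a number $K$ such that no other stationary point process has the same correlations up to order $K$. On a lattice, the structure is the unique ground state of a $K$-body interaction} (Theorem~\ref{thm:main}). No assumption is made on the spectrum, and none on the competing process beyond stationarity. On the line, the same holds for all minimal subshifts of linear complexity (Theorem~\ref{thm:linear}). The growth conditions in both theorems cannot be relaxed, and $K$ cannot be chosen uniformly (Theorem~\ref{thm:sharp}).

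The proofs are algebraic, and borrow from several sources. Separating points by products of forms of low degree goes back to Castelnuovo; see \cite{NT} for a recent form of this method. Annihilating polynomials of configurations were used by Kari and Szabados \cite{KS} for Nivat's conjecture, and products of eigenfunctions are used in \cite{LM} to fill in extinctions. The argument for order four in Section~\ref{sec:gtm} is of the type used for flat extensions of moment matrices \cite{CF}.

The paper is organised as follows. Section~\ref{sec:tm} fixes the notation and treats the classic Thue--Morse sequence, where pairs already suffice. In Section~\ref{sec:poly}, we reduce the general problem to polynomial interpolation on patches. The interpolation problem is solved for linearly repetitive sets in Section~\ref{sec:delone}, and for sequences of linear complexity in Section~\ref{sec:linear}, which also contains the counterexamples. Section~\ref{sec:gtm} gives the exact orders for the family of \cite{BGG}. We close with some open problems.

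\section{The classic Thue--Morse sequence}\label{sec:tm}

Let $\cA$ be a finite alphabet. A \emph{process} on $\ZZ^d$ is a shift invariant probability measure $\nu$ on $\cA^{\ZZ^d}$. The \emph{occupation number} $\xi_{a,z}(w)$ is $1$ if $w_z=a$, and $0$ otherwise. By a \emph{polynomial}, we mean a real polynomial in finitely many occupation numbers. The correlations of order $n$ are the expectations $\nu(\xi_{a_1,z_1}\cdots\xi_{a_n,z_n})$. We say that $\nu$ is \emph{determined at order $K$} if no other process over $\cA$ has the same correlations of all orders up to $K$.

A subshift $\XX$ is \emph{enforced at order $K$} if there are countably many polynomials $g_i$ of degree at most $K$, non-negative on all of $\cA^{\ZZ^d}$, such that $\XX$ is the common zero set of their translates. For summable weights of the form $\varepsilon_i \|g_i\|$ with $\varepsilon_i>0$, where $\|g_i\|$ is the $\ell^1$-norm of the coefficients, the expression
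\begin{equation}\label{eq:energy}
   e(\nu) \,=\, \sum_i \varepsilon_i\, \nu(g_i)
\end{equation}
is the energy density of a summable $K$-body interaction. By choosing the $\varepsilon_i$ small, one can make the couplings decay with the diameter faster than any prescribed positive function. Clearly, $e(\nu)\ge 0$, with equality precisely when $\nu(\XX)=1$. If $\XX$ is uniquely ergodic, its invariant measure is thus the unique ground state (minimiser of $e$), and it is determined at order $K$.

On the alphabet $\{1,\bar 1\}$ with $\bar 1=-1$, one may use the $w_j$ in place of the occupation numbers. The diffraction is then the Fourier transform of the autocorrelation coefficients $\eta(m)=\nu(w_0w_m)$. The Thue--Morse (TM) substitution is
\[
   \varrho\! : \quad 1\mapsto 1\bar 1, \quad \bar 1\mapsto \bar 1 1 .
\]
Its hull $\XX^{\mathrm{TM}}$ is strictly ergodic and invariant under $w\mapsto -w$.

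\begin{lemma}\label{lem:odd}
A sequence $w\in\{\pm1\}^{\ZZ}$ is a concatenation of the words $1\bar 1$ and $\bar 1 1$ if and only if every sum of an odd number of consecutive terms equals $\pm 1$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. If it holds, no two partial sums of $w$ differ by $3$, because a sum equal to $\pm3$ has an odd number of terms. So, the partial sums lie in a set $\{a-1,a,a+1\}$. Their parity alternates, whence every second one equals $a$.
\end{proof}

\begin{prop}\label{prop:tm}
The hull\/ $\XX^{\mathrm{TM}}$ consists of all $w\in\{\pm1\}^{\ZZ}$ with
\begin{equation}\label{eq:tm}
   \Bigl(\sum_{i=0}^{2m} w_{j+i2^n}\Bigr)^{2}-1 \,=\, 0
   \qquad\text{for all } j\in\ZZ \text{ and } m,n\ge 0 .
\end{equation}
It is thus enforced at order two, and the TM process is the only $\pm1$-valued process with the TM diffraction.
\end{prop}

\begin{proof}
Every $w\in\XX^{\mathrm{TM}}$ is a shift of $\varrho(w')$ with $w'\in\XX^{\mathrm{TM}}$, and its two subsequences of step $2$ are $\pm w'$. So, \eqref{eq:tm} follows from Lemma~\ref{lem:odd} by induction on $n$.

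Conversely, the relations with $n=0$ show that $w$ is a shift of some $\varrho(w')$, and the remaining ones say that $w'$ satisfies \eqref{eq:tm} as well. Hence, for every $n$, the sequence $w$ is a concatenation of the words $\varrho^n(\pm1)$. Each of its finite subwords therefore lies in some $\varrho^n(ab)$ with letters $a,b$. All four words $ab$ are legal, so $w\in\XX^{\mathrm{TM}}$.

The left-hand side of \eqref{eq:tm} is non-negative for every $\pm1$-sequence, and its expectation depends on $\eta$ only. This gives the remaining claims.
\end{proof}

The pair interaction obtained from \eqref{eq:energy} and \eqref{eq:tm} is purely antiferromagnetic. For a general structure, no such explicit identities are available, and we shall produce them by linear algebra.

\section{Patches and polynomials}\label{sec:poly}

Let $\varLambda\subset\RR^d$ be a Delone set whose points carry colours from $\cA$. All operations on such sets respect the colours. We assume that $\varLambda$ has finite local complexity, which means that $\varLambda-\varLambda$ is locally finite, and that $0\in\varLambda$. The group $L$ generated by $\varLambda$ is finitely generated, because any two points of $\varLambda$ are joined by a chain of points with steps of bounded length. The hull $\YY$ is the closure of the translation orbit of $\varLambda$ in the local topology.

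A \emph{process} on $\RR^d$ is the law of a stationary, locally finite, coloured random set $\varGamma$. Its correlations of order $n$ are the moment measures
\[
   A_1\times\dots\times A_n \,\longmapsto\,
   \mathbb{E}\prod_{i=1}^{n}\#(\varGamma_{a_i}\cap A_i),
\]
where $\varGamma_a$ is the set of points of colour $a$. Determination at order $K$ is defined as before. An element of a minimal subshift is viewed as a colouring of $\ZZ^d$. A uniform random translation turns a process on $\ZZ^d$ into one on $\RR^d$, and the two kinds of correlations then carry the same information.

Let $W\subset\RR^d$ be bounded, with $0\in W$. A \emph{$W$-pattern} is an arbitrary coloured subset of $L\cap W$. The occupation numbers $\xi_{a,z}$ with $z\in L\cap W$, and the polynomials in them, are functions on the $W$-patterns. The \emph{legal} patterns form the finite set
\[
   \cP_W \,=\, \{(\varLambda-p)\cap W \mid p\in\varLambda\}.
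\]
We call $W$ a \emph{window of degree $\kappa$} if, for every $W$-pattern $Q$, legal or not, there is a polynomial $f_Q$ of degree at most $\kappa$ with
\begin{equation}\label{eq:sep}
   f_Q(Q)=1 \qquad\text{and}\qquad f_Q(P)=0
   \quad\text{for all } P\in\cP_W\setminus\{Q\}.
\end{equation}
We say that $\varLambda$ has \emph{degree at most $\kappa$} if every bounded set lies in a window of degree $\kappa$. The point of this notion is that $\kappa$ does not grow with the window.

\begin{prop}\label{prop:crit}
Assume that $\varLambda$ has degree at most $\kappa$. Then, every invariant probability measure on $\YY$ is determined at order $2\kappa+1$. If $\varLambda$ is a colouring of\/ $\ZZ^d$, its subshift is enforced at order $2\kappa$.
\end{prop}

\begin{proof}
Let $\nu$ be an invariant probability measure on $\YY$, and let $\nu'$ be a process with the same correlations up to order $2\kappa+1$. Consider the Palm measure
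\[
   \nu^{}_0(F) \,=\, \int \sum_{p\in\varGamma\cap[0,1)^d}
   F(\varGamma-p)\, \mathrm{d}\nu(\varGamma),
\]
and define $\nu'_0$ in the same way. The integral of a monomial of degree $n$ against the Palm measure is a value of the correlations of order $n+1$. So, $\nu^{}_0$ and $\nu'_0$ agree on all polynomials of degree at most $2\kappa$.

Since the pair correlations agree, $\nu'$-almost every $\varGamma$ satisfies $\varGamma-\varGamma\subset\varLambda-\varLambda$. Hence, $\nu'_0$ is carried by coloured subsets of the locally finite set $\varLambda-\varLambda\subset L$, and only finitely many patterns can occur in a given window.

Let $W$ be a window of degree $\kappa$. If $Q$ is not legal, we get
\[
   \nu'_0\{\varGamma\cap W=Q\} \,\le\, \nu'_0(f_Q^2)
   \,=\, \nu^{}_0(f_Q^2) \,=\, 0 .
\]
So, only legal patterns occur. On these, $f_Q$ with $Q\in\cP_W$ is the indicator function of $Q$, whence $Q$ has the same weight under both Palm measures. As $W$ can be taken arbitrarily large, we have $\nu'_0=\nu^{}_0$. The Palm measure determines the restriction of a process to the non-empty sets \cite[Ch.~13]{DV}. This restriction has mass $1$ for $\nu$, so $\nu'=\nu$.

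For the last claim, take the polynomials $f_Q^2$, where $Q$ runs through the illegal patterns of an exhausting sequence of windows of degree $\kappa$.
\end{proof}

Call a finite set of $W$-patterns \emph{$D$-free} if every real function on it is the restriction of a polynomial of degree at most $D$. It is enough to find such sets piecewise.

\begin{lemma}\label{lem:cover}
If\/ $\cP_W$ is a union of $m$ sets that are $D$-free, then $W$ is a window of degree $m(D+1)$.
\end{lemma}

\begin{proof}
Fix a pattern $Q$ and a $D$-free set $\mathcal S$. It suffices to find a polynomial of degree at most $D+1$ that vanishes on $\mathcal S\setminus\{Q\}$ but not at $Q$, since a multiple of the product of $m$ such polynomials then satisfies \eqref{eq:sep}.

For $P\in\mathcal S$, choose $e_P$ of degree at most $D$ that is $1$ at $P$ and $0$ elsewhere on $\mathcal S$. The polynomial $1-\sum_P e_P$ vanishes on $\mathcal S$, and we are done if it is non-zero at $Q$. Otherwise, $e_P(Q)\ne0$ for some $P\in\mathcal S$. If $P=Q$, take $e_P$. If not, some occupation number $\xi$ distinguishes $P$ from $Q$, and we take $e_P\cdot(\xi-\xi(P))$.
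\end{proof}

\section{Linearly repetitive Delone sets}\label{sec:delone}

Let $B_\rho$ be the closed ball of radius $\rho$ around $0$. A coloured Delone set $\varLambda$ is \emph{linearly repetitive}, with constant $C\ge1$, if the following holds. For all $\rho\ge1$ and $x,y\in\RR^d$, there is an $x'\in y+B_{C\rho}$ with
\begin{equation}\label{eq:lr}
   (\varLambda-x')\cap B_\rho \,=\, (\varLambda-x)\cap B_\rho .
\end{equation}
Such a set has finite local complexity, and its hull is strictly ergodic \cite{LP}. Primitive self-similar tilings of finite local complexity are linearly repetitive \cite{Sol}. They are turned into coloured Delone sets by marking one interior point of each prototile. Examples include all primitive substitution sequences as well as the Penrose, Ammann--Beenker and chair tilings.

We shall see that patches centred at nearby points form a free set. A relation between them would be propagated through the whole structure by repetitivity, and the next lemma excludes such global relations. Products are needed here, because a non-periodic configuration in dimension $d\ge2$ may well satisfy a linear relation. An example is the sum of two sequences that each depend on one coordinate only.

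\begin{lemma}\label{lem:ann}
Let $G$ be a finitely generated Abelian group of rank $r$, with torsion subgroup of order $\tau$, and put $D=r+\tau-1$. Consider a non-empty coloured subset of $G$ without non-zero periods, and let $\xi_a$ be the indicator function of its points of colour $a$. If $\varphi\colon G\to\CC$ has finite support and satisfies
\begin{equation}\label{eq:ann}
   \sum_{p\in G}\varphi(p)\prod_{i=1}^{n}\xi_{a_i}(z_i+p) \,=\, 0
\end{equation}
for all\/ $0\le n\le D$, $a_i\in\cA$ and $z_i\in G$, then $\varphi=0$.
\end{lemma}

\begin{proof}
The group algebra $\CC[G]$ is the coordinate ring of the algebraic group $\widehat G=\mathrm{Hom}(G,\CC^{\times})$, which has dimension $r$ and $\tau$ components. Topological terms refer to the Zariski topology. Let $I$ be the set of all $\psi\in\CC[G]$ with $\sum_p\psi(p)\,\xi_a(z+p)=0$ for all $a$ and $z$. It is a proper ideal, so its zero set $V\subset\widehat G$ is not empty.

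Let $\chi\in V$. Every $\psi$ that annihilates all functions $p\mapsto\xi_a(z+p)$ also annihilates $\chi$. On the finite support of $\varphi$, the character $\chi$ is therefore a linear combination of these functions. By \eqref{eq:ann}, $\varphi$ vanishes at every product of at most $D$ elements of $V$. It remains to show that these products are dense in $\widehat G$.

Let $t\in G$ have infinite order. We claim that $\chi(t)$ takes infinitely many values on $V$. If not, the Nullstellensatz provides a non-zero polynomial $g$ in one variable with $g(\delta_t)\in I$. We may assume $g(0)\ne0$, and $g$ has degree $s\ge1$ because $I$ is proper. Along each line $z+\ZZ t$, any $s$ consecutive sites then determine the state of the next site and that of the previous one. There are at most $(|\cA|+1)^s$ states of $s$ sites. So, all lines are periodic with a common period, and a non-zero multiple of $t$ is a period of the set. This contradiction proves the claim.

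Now, let $Z\subset\widehat G$ be closed and irreducible, with $\dim Z<r$. Its stabiliser is a closed subgroup of dimension less than $r$. Hence, there is a $t\in G$ of infinite order with $\chi(t)=1$ for all $\chi$ in the stabiliser. By the claim, some irreducible component $Y$ of $V$ contains $\chi,\chi'$ with $\chi(t)\ne\chi'(t)$. The closure of $YZ$ is irreducible and contains the distinct sets $\chi Z$ and $\chi' Z$, so its dimension exceeds $\dim Z$. Starting from $Z=\{1\}$, we find that the closure of the products of at most $r$ elements of $V$ contains a component of $\widehat G$.

Finally, the image of $V$ generates the group of components. Otherwise, a torsion element $t\ne0$ would satisfy $\chi(t)=1$ on $V$, and a power of $\delta_t-\delta_0$ would lie in $I$. With $N$ the order of $t$, the greatest common divisor of $(X-1)^n$ and $X^N-1$ is $X-1$. So, $\delta_t-\delta_0\in I$, which would make $t$ a period. Consequently, at most $\tau-1$ further factors from $V$ lead to any given component.
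\end{proof}

\begin{prop}\label{prop:free}
Let $\varLambda\ni 0$ be linearly repetitive with constant $C$, let $\varPi\subset L$ be its group of periods, and let $D$ be the number from Lemma~$\ref{lem:ann}$ for $G=L/\varPi$. For $\rho\ge1$, $W=B_{C\rho}$ and any $y\in\RR^d$, the set of patterns
\[
   P_p=(\varLambda-p)\cap W \qquad\text{with}\quad
   p\in\varLambda\cap(y+B_\rho)
\]
is $D$-free.
\end{prop}

\begin{proof}
Let $S$ contain one point from each class of $\varLambda\cap(y+B_\rho)$ modulo $\varPi$. If the claim fails, there is a non-zero function $\varphi$ on $S$ with $\sum_p\varphi(p)f(P_p)=0$ for all polynomials $f$ of degree at most $D$. Write $\xi_a$ for the indicator function of $\varLambda_a$. Since $\xi_{a,z}(P_p)=\xi_a(z+p)$, Eq.~\eqref{eq:ann} holds whenever all $z_i$ lie in $L\cap W$.

This restriction on the $z_i$ can be removed, one factor at a time. Let $z\in L$ be arbitrary, apply \eqref{eq:lr} with $x=z+y$, and put $z'=x'-y\in W$. For $p\in S$, we have $p-y\in B_\rho$, and hence
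\[
   \xi_a(z+p) \,=\, \xi_a\bigl(x+(p-y)\bigr)
   \,=\, \xi_a\bigl(x'+(p-y)\bigr) \,=\, \xi_a(z'+p).
\]
Either this function vanishes on all of $S$, or $z'+p\in\varLambda$ for some $p\in S$, in which case $z'\in L\cap W$. So, \eqref{eq:ann} holds for all $z_i\in L$. Lemma~\ref{lem:ann}, applied to the image of $\varLambda$ in $L/\varPi$, gives $\varphi=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Every linearly repetitive coloured Delone set $\varLambda\subset\RR^d$ has finite degree. Consequently, there is a number $K$ with the following properties.
\begin{enumerate}
\item The invariant measure of the hull of $\varLambda$ is determined at order $K$, among all stationary coloured point processes on $\RR^d$.
\item If $\varLambda$ is a colouring of\/ $\ZZ^d$, this measure is the unique ground state of a $K$-body interaction, whose couplings can be chosen to decay faster than any prescribed positive function.
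\end{enumerate}
If $\varLambda$ is non-periodic, with repetitivity constant $C$ and with $L$ of rank $r$, one can take
\[
   K \,=\, 2\,(r+1)\,(1+2C^2)^d+1 .
\]
\end{theorem}

\begin{proof}
Let $\rho\ge1$ and $W=B_{C\rho}$. By \eqref{eq:lr} with radius $C\rho$, every legal $W$-pattern is of the form $P_p$ with $p\in\varLambda\cap B_{C^2\rho}$. A comparison of volumes shows that a maximal $\rho$-separated subset of $B_{C^2\rho}$ has at most $(1+2C^2)^d$ points, and the balls of radius $\rho$ around them cover $B_{C^2\rho}$. By Proposition~\ref{prop:free}, $\cP_W$ is a union of that many $D$-free sets.

Lemma~\ref{lem:cover} now shows that $\varLambda$ has degree at most $(D+1)(1+2C^2)^d$. Both assertions follow from Proposition~\ref{prop:crit} and Eq.~\eqref{eq:energy}. In the non-periodic case, $G=L$ is torsion-free and $D=r$.
\end{proof}

\begin{remark}[\textsl{Self-affine inflations}]
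The proof uses repetitivity at two scales only, and the shape of the balls is immaterial. Consider a primitive self-affine tiling of finite local complexity, with expansive linear map $M$. Choose $R$ and $R'$ such that every patch of radius $1$ recurs within distance $R$ of every point, and every patch of radius $R$ within distance $R'$. After $n$ inflation steps, the same holds for the sets $M^nB_1$, $M^nB_R$ and $M^nB_{R'}$. They can replace $B_\rho$, $B_{C\rho}$ and $B_{C^2\rho}$ above, with a covering number that does not depend on $n$. So, apart from the value of $K$, Theorem~\ref{thm:main} also holds for these tilings, which need not be linearly repetitive. \exend
\end{remark}

\begin{remark}[\textsl{Single configurations and the dynamical spectrum}]
Let $\XX$ be a linearly repetitive subshift, of degree at most $\kappa$. Suppose that the averaged correlations of an arbitrary $w\in\cA^{\ZZ^d}$ exist and agree with those of $\XX$ up to order $K$. Theorem~\ref{thm:main} applies to each limit point of the empirical measures of $w$. Hence, all patch frequencies of $w$ exist and agree with those of $\XX$.

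Moreover, by \eqref{eq:sep}, every locally constant function on $\XX$ is a polynomial of degree at most $\kappa$. The spectral measures of the monomials of degree at most $\kappa$ thus generate the maximal spectral type. In other words, the entire dynamical spectrum appears in the diffraction of the sets of occurrences of constellations with at most $\kappa$ points. In \cite{BLE}, patches of all sizes are used for this purpose. \exend
\end{remark}

\section{Sequences of low complexity}\label{sec:linear}

Let $\XX\subset\cA^{\ZZ}$ be a minimal subshift, and let $p(n)$ be the number of its legal words of length $n$. Linear repetitivity implies $p(n)=O(n)$, but the latter condition is much weaker. It holds, for instance, for all Sturmian subshifts and all natural codings of minimal interval exchanges, whether uniquely ergodic or not. Periodic subshifts are covered by Theorem~\ref{thm:main}. So, let us assume that $\XX$ is aperiodic, and that
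\begin{equation}\label{eq:lin}
   p(n)\le Cn \qquad\text{for all } n\ge1,
\end{equation}
with an integer $C\ge2$. Patterns on an interval of $N$ sites are identified with words of length $N$.

\begin{lemma}\label{lem:piece}
Let $v$ be a legal word with at most $N/(2C)$ subwords of length $N$, counted by position. Then, these subwords form a union of at most three sets that are $3C$-free.
\end{lemma}

\begin{proof}
Write $v=v_0v_1\cdots$, and let $v^{(j)}=v_j\cdots v_{j+N-1}$ for $0\le j<h$ be the subwords, so that $h\le N/(2C)$. If their vectors of occupation numbers are linearly independent, they form a $1$-free set. Otherwise, there are $0\le\alpha<\beta<h$ and real numbers $c_j$ with $c_\alpha c_\beta\ne0$ such that
\[
   \sum_{j=\alpha}^{\beta}c_j\,\xi_{a,j+i}(v) \,=\, 0
   \qquad\text{for all } a\in\cA \text{ and } 0\le i<N .
\]
Put $s=\beta-\alpha$. Within $v_\alpha\cdots v_{\beta+N-1}$, each block of length $s$ determines the next and the previous letter. There are $N+1$ such blocks, of at most $p(s)\le N/2$ different kinds. Hence, this word has a least period $n\le N/2$. Let $z$ be its maximal extension inside $v$ with period $n$, so that $|z|\ge N\ge 2n$. Each $v^{(j)}$ lies inside $z$, or extends beyond its right end, or extends beyond its left end. We treat these three sets in turn.

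The words inside $z$ are segments of the translates of a periodic sequence $u$ of least period $n$, and we view these translates as the points of $\ZZ/n\ZZ$. The occupation numbers span a translation invariant space of functions on this group. It is thus spanned by a set $A$ of characters. This set contains the trivial character and is closed under inversion. It generates the dual group, because $n$ is the least period.

The occupation numbers of $u$ satisfy a linear recursion of order $|A|$. So, a block of length $|A|$ in $u$ determines its position modulo $n$. All these blocks occur in $z$, which gives
\[
   n \,\le\, p(|A|) \,\le\, C|A| .
\]
If the products of $3C$ elements of $A$ did not exhaust the dual group, its Cayley graph would contain elements $\chi_0,\dots,\chi_C$ at distances $0,3,\dots,3C$ from the identity. The sets $\chi_iA$ would be disjoint, in contradiction to $n\le C|A|$. Hence, the polynomials of degree at most $3C$ give all functions on $\ZZ/n\ZZ$, and the first set is $3C$-free.

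For the second set, let $t\ge N$ be the first position to the right of $z$, so that $v_t\ne v_{t-n}$. If $v^{(j)}$ covers the position $t$, we have $n\le t-j<N$. Let $g_j$ be the quadratic polynomial that is $1$ on a word $w_0\cdots w_{N-1}$ when $w_{t-j}\ne w_{t-j-n}$, and $0$ otherwise. Then, $g_j(v^{(j)})=1$. For $j'<j$, the value $g_j(v^{(j')})$ compares two positions inside $z$, because $j-j'+n<N\le|z|$, and is therefore $0$. The matrix $\bigl(g_j(v^{(j')})\bigr)$ is triangular, so the second set is $2$-free. By reflection, so is the third.
\end{proof}

\begin{theorem}\label{thm:linear}
A minimal aperiodic subshift\/ $\XX\subset\cA^{\ZZ}$ that satisfies \eqref{eq:lin} has degree at most $\kappa=24\,C^3(3C+1)$. In particular, $\XX$ is enforced at order $2\kappa$, and each of its invariant measures is determined at order $2\kappa+1$.
\end{theorem}

\begin{proof}
By \eqref{eq:lin}, there are infinitely many $N\ge4C$ with $p(N+1)-p(N)\le C$. Fix one of them. Call a legal word $u$ of length $N$ \emph{special} if $ua$ is legal for at least two letters $a$. There are at most $2C$ legal words $ua$ with $u$ special.

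For each of them, start from its suffix of length $N$ and move to the right along the unique legal continuation, until a special word is reached. This defines a chain of words of length $N$, which are the consecutive subwords of a legal word. A run of non-special words in which some word recurs would continue periodically forever, which is impossible in $\XX$. Consequently, each chain is finite and consists of distinct words, and each legal word of length $N$ belongs to a chain.

A chain has at most $CN$ members, and $\lfloor N/(2C)\rfloor\ge N/(4C)$. It can thus be cut into at most $4C^2$ pieces to which Lemma~\ref{lem:piece} applies. So, the legal words of length $N$ form a union of at most $24\,C^3$ sets that are $3C$-free. The claims follow from Lemma~\ref{lem:cover}, applied to intervals of $N$ sites around the origin, and Proposition~\ref{prop:crit}.
\end{proof}

Next, we show that Theorems~\ref{thm:main} and~\ref{thm:linear} are sharp. The obstruction is a parity check on $s+1$ sites, which cannot be seen on any $s$ of them.

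\begin{theorem}\label{thm:sharp}
Let $\omega\colon\NN\to[1,\infty)$ be non-decreasing and unbounded. There are a constant $c$ and a minimal binary subshift, in which every legal word of length $N$ occurs in every segment of length $cN\omega(N)$, with an invariant measure that is not determined at any order. In particular, this subshift satisfies $p(N)\le cN\omega(N)$.

Also, for every $s$, there is a linearly repetitive binary subshift whose invariant measure is not determined at order $s$.
\end{theorem}

\begin{proof}
Write $d_j(y)$ for the digits and $\val(y)$ for the valuation of a $2$-adic integer $y$. The sets
\[
   J_i \,=\, \{4a \mid a\ge1,\ a\equiv2^{i-1}\bmod 2^i\},
   \qquad i\in\NN,
\]
are disjoint. Let $z$ be a Haar distributed $2$-adic integer, which almost surely is not in $\ZZ$, and let $t_i(0)$ be independent fair signs. For $m\in\ZZ$, put
\[
   t_i(m) \,=\, t_i(0)\prod_{j\in J_i}(-1)^{d_j(z+m)-d_j(z)},
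\]
where only finitely many factors differ from $1$. Split $\NN$ into consecutive blocks $G_s$ of size $s=1,2,\dots$, and choose positive multiples $M_s$ of $4$ with $M_{s+1}>M_s+4s$. Assign the numbers $M_s+4,\dots,M_s+4s$ to the elements $i\in G_s$, and call them $u_i$. Then,
\[
   w_m \,=\, \begin{cases}
     t_i(m), & \text{if } \val(z+m)=u_i,\\
     \prod_{i\in G_s}t_i(m), & \text{if } \val(z+m)=M_s,\\
     (-1)^{\val(z+m)}, & \text{otherwise},
   \end{cases}
\]
defines a stationary process $\nu$. We call the valuations of the last kind \emph{ordinary}. They include all those that are not divisible by $4$. Let $\nu_s$ be the process obtained by reversing the sign of $w_m$ whenever $\val(z+m)=M_s$.

\emph{The correlations of $\nu$ and $\nu_s$ agree up to order $s$.} Fix $z$ and at most $s$ sites. They miss one of the $s+1$ valuations $M_s$ and $u_i$ with $i\in G_s$. If they miss $M_s$, the two processes agree on these sites. If they miss $u_i$, reversing $t_i(0)$ turns one into the other on these sites, and preserves the distribution.

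\emph{The two processes are different.} First, $w$ determines $z$, by the same rule in both cases. Suppose that $z$ is known modulo $2^n$, and consider the sites $m$ with $2^n\mid z+m$. If $n$ is ordinary, they form two classes modulo $2^{n+1}$, and $w$ is constant only on the class of valuation $n$. If $n$ is not ordinary, they form four classes modulo $2^{n+2}$, and $w$ is constant only on the class of valuation $n+1$. Here, we use that $t_i$ changes sign when a single digit in $J_i$ is changed. In either case, we learn $z$ modulo $2^{n+1}$.

Now, choose $m$ with $\val(z+m)>M_s+4s$, and multiply the values of $w$ at the sites $m+2^{M_s+4j}$ for $0\le j\le s$. Each $t_i(m)$ with $i\in G_s$ enters twice. The product is thus a fixed sign under $\nu$, and the opposite sign under $\nu_s$.

\emph{Repetitivity.} Let $n$ be a multiple of $4$, and let $s$ be maximal with $M_s<n$, or $s=0$ if there is none. Put $b=s(s+1)/2$ and $T=2^{b+3}$. Any subword of length at most $2^n$ lies in an interval $(m-2^n,m+2^n)$ with $2^n\mid z+m$. The restriction of $w$ to this interval is determined by $w_m$ together with $t_i(m)$ and $t_i(m-1)$ for $i\le b$. Moreover,
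\[
   t_i(m-1)\,t_i(m) \,=\, (-1)^{\#(J_i\cap[0,\val(z+m)])} .
\]
As a function of the valuation, the right-hand side has period $T$ and is constant on each set $\{4a,\dots,4a+3\}$. So, these products and the sign $w_m$ are also realised by an ordinary valuation in $[n,n+T)$. Each $J_i$ with $i\le b$ meets $[n+T,n+2T)$, so the digits in this range can be chosen to give the $t_i(m)$ any prescribed values. Hence, our subword occurs in every segment of length $2^{n+2T+1}$ of every realisation.

Thus, $\nu$ is carried by a minimal subshift. For $2^{n-4}<N\le2^n$, its legal words of length $N$ occur in all segments of length $2^{2T+5}N$. The number $T$ depends on $s$ only, and we obtain the first claim by choosing $M_s$ with $\omega(2^{M_s-4})\ge2^{2T+5}$.

For the second claim, use a single block $G_s$ and declare all other valuations ordinary. Then, $T$ can be kept fixed.
\end{proof}

\section{The generalised Thue--Morse sequences}\label{sec:gtm}

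For particular systems, the true order can be far below the general bounds. Let us determine it for the generalised Thue--Morse (gTM) substitutions
\[
   \varrho=\varrho^{}_{k,\ell}\! : \quad
   1\mapsto1^k\bar1^{\ell},\quad \bar1\mapsto\bar1^k1^{\ell},
   \qquad k,\ell\in\NN,
\]
of length $q=k+\ell$. The hull $\XX_{k,\ell}$ is strictly ergodic, with invariant measure $\nu$, and both are invariant under $w\mapsto-w$. From \cite[Thm.~1]{BGG}, we use that the diffraction measure has no atoms. In particular, $\varrho$ is aperiodic. So, each element of the hull has a unique decomposition into the \emph{supertiles} $\varrho^n(\pm1)$ of level $n$, by Moss\'e's theorem \cite{Mosse}.

\begin{theorem}\label{thm:gtm}
If $k=\ell$, the hull\/ $\XX_{k,\ell}$ is enforced at order two, and $\nu$ is the only $\pm1$-valued process with its diffraction. If $k\ne\ell$, the measure $\nu$ is determined at order four, but not at order three.
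\end{theorem}

\begin{proof}
Let $k=\ell$. Put $\Delta_j=(w_{j+1}-w_j)/2$, and call $j$ a \emph{change} if $\Delta_j\ne0$. Consider the quadratic polynomials
\begin{align*}
   A_j &\,=\, \sum_{i=0}^{k-1}\Delta_{j+i}^2
        -\Bigl(\sum_{i=0}^{k-1}\Delta_{j+i}\Bigr)^{2},\\
   B_{j,i} &\,=\, A_j+\dots+A_{j+i}-\Delta_j\Delta_{j+i}
        \qquad (k<i<2k),\\
   C_{j,m} &\,=\, \Bigl(\sum_{i=0}^{2m}w_{j+ik}\Bigr)^{2}-1
        \qquad (m\ge0).
\end{align*}
Consecutive changes have opposite signs. So, $A_j$ is an even non-negative integer, which vanishes if and only if there is at most one change among $j,\dots,j+k-1$. If $\Delta_j\Delta_{j+i}=1$ with $i<2k$, there is a change in between, at distance less than $k$ from $j$ or from $j+i$. This shows $B_{j,i}\ge0$. Clearly, $C_{j,m}\ge0$ as well. All these polynomials vanish on the shifts of any sequence $\varrho(w')$, whose changes lie in one class modulo $k$.

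Conversely, assume that they all vanish at $w$. By the $A_j$, consecutive changes are at least $k$ apart. By the $C_{j,1}$, no run of equal letters is longer than $2k$. By the $B_{j,i}$, all runs then have length $k$ or $2k$. So, $w$ arises from another sequence by repeating each letter $k$ times, and the $C_{j,m}$ together with Lemma~\ref{lem:odd} show that $w$ is a shift of some $\varrho(w')$.

Now, impose these conditions on all subsequences of step $q^n$ with $n\ge0$. The subsequences of step $q$ of $\varrho(w')$ are $\pm w'$, and all words of length two are legal. As in Proposition~\ref{prop:tm}, the common zero set is therefore $\XX_{k,k}$. The expectations of all polynomials involved depend on $\eta$ only, which proves the first claim.

Let $k\ne\ell$. The runs in $\XX_{k,\ell}$ have the three distinct lengths $k$, $\ell$ and $q$, where a run of length $q$ joins the end of one supertile of level $1$ to the beginning of the next. The word $11\bar1$ is legal, and its image shows that a run of length $k$ can be followed by one of length $q$. However, a run of length $q$ is always followed by one of length $\ell$ or $q$. So, the mirror image of $\nu$ differs from $\nu$. It has the same autocorrelation, and the odd moments of both vanish. Hence, order three is not enough.

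For order four, let $\cH\subset L^2(\nu)$ be the space of functions that are odd under $w\mapsto-w$. We first show that the coordinates $w_j$ span a dense subspace of $\cH$. Let $y_n(w)$ be the type $\pm1$ of the supertile of level $n$ that starts at $0$, and $y_n(w)=0$ if none starts there. With $U$ the shift operator on $L^2(\nu)$, we have
\[
   w_0 \,=\, P_n(U^{-1})\,y_n ,
\]
where the coefficients of the polynomial $P_n$ are the letters of $\varrho^n(1)$. The autocorrelation of $y_n$ at $m$ is $q^{-n}\eta(m/q^n)$ if $q^n\mid m$, and $0$ otherwise. By Wiener's criterion, the spectral measure of $y_n$ has no atoms, so it gives no weight to the zeros of $P_n$. Therefore, $y_n$ lies in the closed span of the $w_j$. An odd function of the sites in $[-R,R]$ agrees with a linear combination of translates of $y_n$ whenever these sites lie in a single supertile. This fails with probability at most $2R/q^n$, and density follows.

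Let $\nu'$ have the same correlations as $\nu$ up to order four. By the agreement at order two, $w_j\mapsto w_j$ extends to an isometry $J\colon\cH\to L^2(\nu')$. Let $u=w_iw_j$. The agreement at order four gives
\[
   \langle u\,Jf,Jg\rangle^{}_{\nu'} \,=\, \langle uf,g\rangle^{}_{\nu},
\]
first for linear $f,g$ and then for all $f,g\in\cH$. So, $J(uf)$ is the orthogonal projection of $u\,Jf$ onto $J\cH$. Both vectors have norm $\|f\|$, because $u^2=1$, whence $J(uf)=u\,Jf$. By induction, $J$ maps each monomial of odd degree to itself.

The even moments of $\nu'$ are inner products of such monomials, and thus agree with those of $\nu$. The odd moments vanish, because $J\cH$ is spanned by the $w_j$, which have mean zero. Hence, $\nu'=\nu$.
\end{proof}

The proof shows that $\XX_{k,\ell}$ is not reflection symmetric when $k\ne\ell$. The symmetry stated in \cite[Prop.~1]{BGG} should thus be read for $k=\ell$ only. The results on the autocorrelation and the diffraction are not affected by this.

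\begin{remark}[\textsl{Weakly mixing substitutions}]
Order three suffices for every primitive aperiodic substitution with invertible substitution matrix $M$ and weakly mixing shift. Indeed, let $y_{n,b}$ be the indicator that a supertile of level $n$ and type $b$ starts at $0$. Then, $\xi_{a,0}=\sum_bP_{ab}(U^{-1})\,y_{n,b}$, with a polynomial matrix $P$ that satisfies $P(1)=M^n$. So, $\det P(U^{-1})\,y_{n,b}$ is a linear combination of occupation numbers. As $\det P(1)\ne0$ and $1$ is the only eigenvalue of $U$, the occupation numbers span a dense subspace of $L^2(\nu)$, by the same argument as above.

Define $J$ as before and take $u=\xi_{a,j}$. Agreement at order three gives $\langle u\,Jf,Jg\rangle=\langle uf,g\rangle$, and $u^2=u$ then gives $\|u\,Jf\|=\|uf\|$. Once again, $J(uf)=u\,Jf$, so that all moments agree. \exend
\end{remark}

\section{Further directions}

The bounds in Theorems~\ref{thm:main} and~\ref{thm:linear} are certainly far from optimal. It would be of interest to know the exact order for the Rudin--Shapiro sequence and for the Penrose tilings, and whether the exact order of a primitive substitution can be computed by an algorithm. For the gTM systems with $k\ne\ell$, we have neither described the full homometry class nor shown that a four-body interaction suffices.

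Our interactions are sums of squares, in which cancellations between different monomials are allowed. We do not know whether every linearly repetitive subshift can be defined by simply forbidding constellations with a bounded number of points. For $d\ge2$, it also remains open whether a patch count of order $R^d$ can replace linear repetitivity for minimal non-periodic structures. Finally, finite local complexity under translations was used throughout, so that the pinwheel tiling is not covered.

\begin{thebibliography}{99}
\small

\bibitem{BC}
M.~Baake and M.~Coons,
Correlations of the Thue--Morse sequence,
\textit{Indag. Math.} \textbf{35} (2024) 914--930.

\bibitem{BGG}
M.~Baake, F.~G\"ahler and U.~Grimm,
Spectral and topological properties of a family of generalised Thue--Morse sequences,
\textit{J. Math. Phys.} \textbf{53} (2012) 032701.

\bibitem{BG}
M.~Baake and U.~Grimm,
Kinematic diffraction is insufficient to distinguish order from disorder,
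\textit{Phys. Rev. B} \textbf{79} (2009) 020203.

\bibitem{BLE}
M.~Baake, D.~Lenz and A.C.D.~van Enter,
Dynamical versus diffraction spectrum for structures with finite local complexity,
\textit{Ergodic Theory Dynam. Systems} \textbf{35} (2015) 2017--2043.

\bibitem{CF}
R.E.~Curto and L.A.~Fialkow,
Solution of the truncated complex moment problem for flat data,
\textit{Mem. Amer. Math. Soc.} \textbf{119} (1996), no.~568.

\bibitem{DV}
D.J.~Daley and D.~Vere-Jones,
\textit{An Introduction to the Theory of Point Processes}, Vol.~II, 2nd ed.,
Springer, New York (2008).

\bibitem{DM}
X.~Deng and R.V.~Moody,
How model sets can be determined by their two-point and three-point correlations,
\textit{J. Stat. Phys.} \textbf{135} (2009) 621--637.

\bibitem{EKM}
A.C.D.~van Enter, H.~Koivusalo and J.~Mi\c{e}kisz,
Sturmian ground states in classical lattice-gas models,
\textit{J. Stat. Phys.} \textbf{178} (2020) 832--844.

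\bibitem{GMRE}
C.~Gardner, J.~Mi\c{e}kisz, C.~Radin and A.C.D.~van Enter,
Fractal symmetry in an Ising model,
\textit{J. Phys. A} \textbf{22} (1989) L1019--L1023.

\bibitem{GM}
F.A.~Gr\"unbaum and C.C.~Moore,
The use of higher-order invariants in the determination of generalized Patterson cyclotomic sets,
\textit{Acta Cryst. A} \textbf{51} (1995) 310--323.

\bibitem{KS}
J.~Kari and M.~Szabados,
An algebraic geometric approach to Nivat's conjecture,
\textit{Inform. and Comput.} \textbf{271} (2020) 104481.

\bibitem{LP}
J.C.~Lagarias and P.A.B.~Pleasants,
Repetitive Delone sets and quasicrystals,
\textit{Ergodic Theory Dynam. Systems} \textbf{23} (2003) 831--867.

\bibitem{LM}
D.~Lenz and R.V.~Moody,
Extinctions and correlations for uniformly discrete point processes with pure point dynamical spectra,
\textit{Commun. Math. Phys.} \textbf{289} (2009) 907--923.

\bibitem{Mosse}
B.~Moss\'e,
Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution,
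\textit{Theoret. Comput. Sci.} \textbf{99} (1992) 327--334.

\bibitem{NT}
U.~Nagel and B.~Trok,
Segre's regularity bound for fat point schemes,
\textit{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) \textbf{20} (2020) 217--237.

\bibitem{Pat}
A.L.~Patterson,
Ambiguities in the X-ray analysis of crystal structures,
\textit{Phys. Rev.} \textbf{65} (1944) 195--201.

\bibitem{Radin}
C.~Radin,
Disordered ground states of classical lattice models,
\textit{Rev. Math. Phys.} \textbf{3} (1991) 125--135.

\bibitem{Sol}
B.~Solomyak,
Nonperiodicity implies unique composition for self-similar translationally finite tilings,
\textit{Discrete Comput. Geom.} \textbf{20} (1998) 265--279.

\end{thebibliography}

\end{document}
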